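\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\med}{\operatorname*{med}}
\newcommand{\GS}{\operatorname{GS}}
\newcommand{\ba}{\bar\alpha}

\begin{document}
\title{Sharp approximation rates and a critical smoothness\\
for Lipschitz-constrained GroupSort2 networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
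\maketitle
\vspace{-2em}

\begin{abstract}
We study GroupSort2 networks of width $w$ and depth $L$ whose hidden rows have $\ell_1$-norm at most one and whose output row has the smallest possible order of norm. We ask when they approximate the $\alpha$-H\"older ball on $[0,1]^q$ to accuracy $\epsilon$. Assume $L\gtrsim\log(1/\epsilon)$. If $\max\{\alpha,1\}>(q+2)/4$, this happens exactly when $w^2L\log(wL)\gtrsim\epsilon^{-q/\alpha}$, up to constants. If $\max\{\alpha,1\}=(q+2)/4$, the criterion becomes $w^2L\log L\gtrsim\epsilon^{-q/\alpha}$. Below this threshold the optimal parameter count requires a depth that is a power of the width. We determine that power within a factor of two and show that $L\ge w$ always suffices. At polylogarithmic depth we determine the trade-off between width, output norm and accuracy up to logarithmic factors, for all $\alpha$ and $q$.

As an application, least squares over these classes attains the minimax regression rate without a logarithmic factor. For $\alpha\ge1$, the Lipschitz constant of the estimator is bounded independently of the sample size.
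\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Bounding the operator norm of every layer is the simplest way to certify that a network is Lipschitz. With an activation that sorts coordinates in pairs, this certificate is compatible with universal approximation of Lipschitz functions \citep{AnilLucasGrosse2019}. It does, however, limit what a single weight can do. A small signal cannot be amplified, and a row with many entries must make most of them small.

\citet{GKL2026} recently proved that such GroupSort2 networks approximate $\alpha$-H\"older functions on $[0,1]^q$ to accuracy $\epsilon$ with $O(\epsilon^{-q/\alpha})$ parameters. They also showed that order $\epsilon^{-q/\alpha}/\log(1/\epsilon)$ parameters are necessary. Their construction reaches polylogarithmic depth with a bounded Lipschitz constant only when $\alpha>1$ and $\alpha\ge(q+1)/2$. For less smooth targets it needs a polynomially large depth, a fixed width or a growing output norm.
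{\it What is the exact rate under the layerwise constraints, and for which architectures is it attained?}

\subsection{Main contributions}
Put $\ba=\max\{\alpha,1\}$ and $\alpha_*=(q+2)/4$.

\paragraph{\it The exact rate.}
For every $\alpha>0$ and $q\ge1$, the least number of parameters needed for accuracy $\epsilon$ has order $\epsilon^{-q/\alpha}/\log(1/\epsilon)$, with an output norm of the smallest possible order. If $\ba>\alpha_*$, this count is attained by every architecture shape of at least logarithmic depth. For instance, if $\alpha\ge1$ and $\alpha>\alpha_*$, the worst-case error with a fixed Lipschitz bound is
\[
 \asymp\bigl(w^2L\log(wL)\bigr)^{-\alpha/q}
 \qquad\text{whenever }L\gtrsim\log w .
\]

\paragraph{\it A critical smoothness.}
The threshold $\alpha_*$ is sharp. At $\ba=\alpha_*$ the factor $\log(wL)$ must be replaced by $\log L$, again with matching bounds. For $\ba<\alpha_*$, shallow architectures lose a power of the parameter count, while the exact rate still holds for $L\ge w^\lambda$ with an explicit $\lambda<1$. See Theorem~\ref{thm:main}. In this last regime the smallest admissible $\lambda$ is determined only within a factor of two.

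\paragraph{\it Trading width for norm.}
Theorem~\ref{thm:tradeoff} allows a general output norm. At polylogarithmic depth its two bounds agree up to logarithmic factors for all $\alpha$ and $q$.

\paragraph{\it Regression without logarithmic factors.}
Under subgaussian noise, the constrained least-squares estimator has risk $O(n^{-2\alpha/(2\alpha+q)})$, see Theorem~\ref{thm:regression}.

\subsection{Related work}
\textit{Approximation under norm constraints.}
The first size bounds for GroupSort networks are due to \citet{Tanielian2021}. \citet{JiaoWangYang2023} treat ReLU networks with a growing norm budget. \citet{Shi2026} state a rate, optimal up to logarithms, for ReLU networks of fixed width under a bounded split spectral norm product, assuming $\alpha>q/2+1$.

The closest work is \citet{GKL2026}, whose Theorem~3.1 we sharpen and extend. We reuse their norm-preserving folding and squaring constructions and their weighted averages across scales. The proof of their Proposition~B.1 contains a normal form and a covering bound with exponent $2q/(q+2)$, which they apply at $\alpha=1$. Our lower bounds for $\ba<\alpha_*$ come from that covering bound. The new results are the constructions, which show that this exponent is attained, and a refined covering bound for the critical case.

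\medskip\noindent
\textit{Networks without a Lipschitz constraint.}
Storing several bits in one weight goes back to \citet{BartlettMaiorovMeir1998}. \citet{Yarotsky2017b} obtained a logarithmic gain from discontinuous weight selection, and \citet{Yarotsky2018} obtained faster powers from bit extraction. Medians of shifted approximants were used by \citet{LuShenYangZhang2021}, and multiscale quantization by \citet{Siegel2023}. For ReLU networks, \citet{Nagler2026} proves the optimal rate $(w^2L^2\log w)^{-\alpha/q}$. Both he and, for Lipschitz targets, \citet{OuBolcskei2024} derive regression rates free of logarithms. The usual bit extractors amplify small differences, which our constraints forbid. We use one that only shrinks its input.

\paragraph{\it Outline.}
Section~\ref{sec:networks} defines the network class. Section~\ref{sec:approximation} states the approximation and covering results, and Section~\ref{sec:regression} treats regression. All proofs are in the appendix.

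\paragraph{\it Notation.}
Let $m=\lceil\alpha\rceil-1$. The H\"older ball $\mathcal H$ consists of the functions on $[0,1]^q$ with $|\partial^\beta f|\le1$ for $|\beta|\le m$ and
\[
 |\partial^\beta f(x)-\partial^\beta f(y)|\le\|x-y\|_\infty^{\alpha-m}\qquad\text{for }|\beta|=m.
\]
Other radii follow by scaling the output row. Lipschitz constants refer to the maximum norm. We write $\clip_a(u)=\min\{\max\{u,-a\},a\}$, $\med$ for the median and $\mathcal N(u,\mathcal F)$ for covering numbers in the uniform norm on $[0,1]^q$. Throughout,
\begin{equation}\label{eq:notation}
 D=\epsilon^{-q/\alpha},\qquad \ell=\log\frac1\epsilon,\qquad
 B_\epsilon=\epsilon^{1-\ba/\alpha},\qquad
 \kappa=\frac12+\frac1q,\qquad \gamma=\frac1\kappa=\frac{2q}{q+2}.
\end{equation}
Thus $B_\epsilon=1$ for $\alpha\ge1$, $\epsilon/B_\epsilon=D^{-\ba/q}$ and $\alpha_*=q\kappa/2$. Implicit constants depend on $q$, $\alpha$ and any parameters declared fixed.

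\section{GroupSort neural networks}\label{sec:networks}
The activation $\GS$ replaces each consecutive pair $(u,v)$ by $(\max\{u,v\},\min\{u,v\})$. Let $\mathcal G(L,w,B)$ be the set of scalar functions
\[
 g=a_L\circ\GS\circ a_{L-1}\circ\cdots\circ\GS\circ a_0,\qquad a_l(z)=W_lz+b_l,
\]
on $[0,1]^q$ with at most $L$ hidden layers, of even widths at most $w$. Each row of a hidden matrix has $\ell_1$-norm at most one, and the output row has $\ell_1$-norm at most $B\ge1$. Every such $g$ is $B$-Lipschitz, and the architecture has order $w^2L$ parameters. Since $\GS$ preserves pairs of equal coordinates, a network can be padded to any larger size. We study
\[
 \mathcal E(L,w,B)=\sup_{f\in\mathcal H}\ \inf_{g\in\mathcal G(L,w,B)}\|f-g\|_\infty .
\]
Let $\mathcal G_0(L,w,B)$ be the subclass with $|g(0)|\le2$. It contains every network within distance one of $\mathcal H$. We impose no bound on the biases, because every member of $\mathcal G_0$ can be realized with all parameters bounded by $4B$ (Lemma~\ref{lem:normal}). Our approximants therefore also obey the entrywise bounds of \citet{GKL2026}.

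\section{Approximation and covering numbers}\label{sec:approximation}

\subsection{Approximation of H\"older functions}

\begin{theorem}[Sharp approximation of H\"older functions]\label{thm:main}
Fix $q\ge1$, $\alpha>0$ and a sufficiently large constant $C_B$. There are $C,c>0$ such that the following holds for all sufficiently small $\epsilon$, for $B=C_BB_\epsilon$, and for all $w\ge C$ and $L\ge C\ell$.
\begin{enumerate}
\item[(i)] If $\ba>\alpha_*$, then
\begin{equation}\label{eq:main}
 w^2L\log(wL)\ge CD\ \Longrightarrow\ \mathcal E(L,w,B)\le\epsilon
 \ \Longrightarrow\ w^2L\log(wL)\ge cD .
\end{equation}
\item[(ii)] If $\ba=\alpha_*$, then \eqref{eq:main} holds with $\log L$ in place of $\log(wL)$ on both sides.
\item[(iii)] If $\ba<\alpha_*$, put
\[
 \lambda_-=\frac{q+2-4\ba}{2q+2\ba},\qquad
 \lambda_+=\frac{q+2-4\ba}{q+2\ba}.
\]
For fixed $\lambda>\lambda_+$, \eqref{eq:main} holds whenever $L\ge w^\lambda$. For fixed $0<\lambda<\lambda_-$, there is $\eta>0$ such that $L\le w^\lambda$ and $\mathcal E(L,w,B)\le\epsilon$ imply $w^2L\ge D^{1+\eta}$. Here $C$, $c$ and the range of $\epsilon$ may depend on $\lambda$.
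\end{enumerate}
\end{theorem}

\begin{remark}[Admissible architectures]
We have $\lambda_+<2\lambda_-$ and $\lambda_+<1$. Hence \eqref{eq:main} holds for all $\alpha$ and $q$ as soon as $L\ge w$. In dimensions one and two, case (iii) does not occur.

For comparison, Theorem~3.1 of \citet{GKL2026} requires $w^2L\gtrsim D$ and $L\gtrsim\log^2w$. For $1<\alpha<(q+1)/2$ it also requires $L\ge w^{(q+1-2\alpha)/(\alpha-1)}$. This condition is now unnecessary when $\alpha\ge\alpha_*$. When $\alpha<\alpha_*$, its exponent exceeds one and diverges as $\alpha\downarrow1$. For $\alpha\le1$, that theorem reaches the output norm $B\asymp B_\epsilon$ only at depth $L\gtrsim D$.
\end{remark}

\begin{remark}[The side conditions]
The order of $B$ cannot be reduced. Indeed, approximating $x_1^{\min\{\alpha,1\}}$ by a $B$-Lipschitz function forces $B\gtrsim B_\epsilon$.

Logarithmic depth is necessary for $\alpha<2$. By \citet[Example~3.3]{GKL2026}, the secant slopes of a network along a coordinate axis have total variation at most $4\cdot2^LB$. Testing with a multiple of $j^{-\alpha}\sin(2\pi jx_1)$, where $j\asymp\epsilon^{-1/\alpha}$, gives $2^LB\gtrsim\epsilon^{-(2-\alpha)/\alpha}$. For $B\asymp B_\epsilon$ this yields $L\gtrsim\ell$.
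\end{remark}

A larger output norm can compensate for missing depth. To quantify this, put
\[
 \Psi_a=wL\min\Bigl\{w,\ \Bigl(\frac{L^aB}{\epsilon}\Bigr)^{\gamma}\Bigr\}.
\]

\begin{theorem}[Width, depth and output norm]\label{thm:tradeoff}
Fix $q\ge1$ and $\alpha>0$. Let $B\ge C_BB_\epsilon$ be bounded by a fixed power of $1/\epsilon$. There are $C,c>0$ such that, for all sufficiently small $\epsilon$, all $w\ge C$ and all $L\ge C\ell$,
\[
 \Psi_{1/2}\ge \ell^{C}D\ \Longrightarrow\ \mathcal E(L,w,B)\le\epsilon
 \ \Longrightarrow\ \Psi_1\ge c\,\ell^{-2}D .
\]
\end{theorem}

If $L$ is at most a power of $\ell$, the two conditions agree up to powers of $\ell$. The least sufficient width is then, up to such powers,
\[
 \max\bigl\{\epsilon^{-q/(2\alpha)},\ \epsilon^{-q/\alpha}(\epsilon/B)^{2q/(q+2)}\bigr\}.
\]
In particular, let $\alpha=1$ and $q\ge3$. At such depths the rate $(w^2L)^{-1/q}$ needs an output norm of order $w^{1/2-1/q}$, up to logarithms, and this norm suffices. \citet{GKL2026} use the norm $w^{1-1/q}$ and leave its necessity open.

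\medskip
\textit{Proof sketch of Theorem~\ref{thm:main}.}
We quantize Taylor polynomials on geometrically refined grids, so that passing from one grid to the next costs a bounded number of bits per cell. The network sums these corrections from the finest grid to the coarsest and takes medians over shifted grids at every step. For $\alpha\le1$ the corrections are constants. They enter as biases and use none of the norm budget. This reduces the problem to storing about $D$ signs, each of which must be reproduced with amplitude about $t=\epsilon/B$.

To store them, we divide the domain into $N\le w$ large cubes and compute all $N$ Walsh functions of the cube index. These signals have amplitude about $N^{-1/q}$. By Parseval's identity, one row of $\ell_1$-norm one can then assign to the $N$ cubes arbitrary values of size $N^{-1/q-1/2}=N^{-\kappa}$. A value of size $2^kt$ holds $k$ signs. So if $2^ktN^\kappa\lesssim1$, a layer stores $wNk$ signs. With $N=w\approx D^{1/2}$, the inequality $tN^\kappa\le1$ is exactly $\ba\ge\alpha_*$.

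When this inequality fails, we spread each value over $G$ groups of layers by a second Walsh transform. The row constraint forbids adding two signals in general. It does allow adding a row to a small running sum, provided that the sum is first attached to every input of the row. This gains a factor $\sqrt G$ in amplitude and leads to $\lambda_+$.

\subsection{Covering numbers and optimality}

\begin{lemma}\label{lem:entropy}
Let $w\ge2$, $L,B\ge1$, $0<u\le1$ and $\Lambda=\log(ewLB/u)$. Then
\begin{equation}\label{eq:entropy}
 \log\mathcal N\bigl(u,\mathcal G_0(L,w,B)\bigr)\lesssim wL\Lambda+
 wL\min\Bigl\{w\log\Bigl(2+\frac{\Lambda^\kappa LB}{u\,w^\kappa}\Bigr),\
 \Lambda^2\Bigl(\frac{LB}{u}\Bigr)^{\gamma}\Bigr\}.
\end{equation}
In particular, the left side is $O(w^2L\Lambda)$.
\end{lemma}

The second entry of the minimum and the final bound are due to \citet{GKL2026}. The first entry records that a typical dense row produces a signal of size only $w^{-\kappa}$, up to logarithms, so that its weights need fewer digits. It accounts for the factor $\log L$ in Theorem~\ref{thm:main}(ii).

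The ball $\mathcal H$ contains $\exp(cD)$ functions at mutual distance greater than $6\epsilon$ \citep{KolmogorovTikhomirov1959}. Networks within $2\epsilon$ of these functions are more than $2\epsilon$ apart. Hence
\begin{equation}\label{eq:transfer}
 \mathcal E(L,w,B)\le\epsilon\quad\Longrightarrow\quad
 D\lesssim\log\mathcal N\bigl(\epsilon,\mathcal G_0(L,w,B)\bigr).
\end{equation}
All necessary conditions in Theorems~\ref{thm:main} and~\ref{thm:tradeoff} follow from \eqref{eq:entropy} and \eqref{eq:transfer}.

\section{Nonparametric regression}\label{sec:regression}
Let $(X_i,Y_i)_{i=1}^n$ be independent and identically distributed, with $X_i\sim P_X$ on $[0,1]^q$ and $Y_i=f_0(X_i)+\xi_i$. Assume that $f_0\in\mathcal H$ and that, for a fixed $\sigma_0>0$,
\[
 \E[e^{s\xi_i}\mid X_i]\le e^{\sigma_0^2s^2/2},\qquad s\in\R.
\]
Bounded responses with conditional mean $f_0$ are included. Let $\widehat f_n$ be a measurable least-squares estimator over $\mathcal F_n=\{\clip_1\circ g:g\in\mathcal G_0(L,w,B)\}$.

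\begin{theorem}\label{thm:regression}
Put $\epsilon=n^{-\alpha/(2\alpha+q)}$ and $B=C_BB_\epsilon$. Suppose that $\mathcal E(L,w,B)\le\epsilon$ and $w^2L\log n\lesssim D$. Then, uniformly in $f_0$ and $P_X$,
\[
 \E\|\widehat f_n-f_0\|_{L^2(P_X)}^2\lesssim n^{-\frac{2\alpha}{2\alpha+q}}.
\]
\end{theorem}

By Theorem~\ref{thm:main}, the hypotheses can be met for all $\alpha$ and $q$, for example with fixed $w$ or with $L=w$. If $\ba>\alpha_*$, they can be met with $L\asymp\log n$. The bound is the minimax rate of \citet{Stone1982}. It removes the logarithmic factors from Theorem~5.1 and Corollary~5.2 of \citet{GKL2026}.

\section{Conclusion}
For $\ba\ge(q+2)/4$, Theorem~\ref{thm:main} gives the approximation power of constrained GroupSort2 networks up to constants, for all shapes of at least logarithmic depth. Below this threshold it does so for all networks that are at least as deep as they are wide.

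We have not settled the range $w^{\lambda_-}\le L\le w^{\lambda_+}$ below the threshold. Our construction accumulates the contributions of $L$ layers at the rate $\sqrt L$, whereas the covering bound allows the rate $L$. This is the only source of the gap between $\lambda_-$ and $\lambda_+$. We also do not know whether logarithmic depth is needed when $\alpha\ge2$.

\appendix

\section{Proofs of the upper bounds}\label{app:upper}
A \emph{circuit} is a sequence of layers of real-valued wires. Each wire is the maximum or the minimum of two affine functions of the preceding layer. Both functions have coefficient vectors of $\ell_1$-norm at most one, and their constant terms are arbitrary. Since the two functions may coincide, wires can be copied and averaged. If a scalar circuit has depth $L$ and at most $w$ wires per layer, then its product with a number in $[0,B]$ belongs to $\mathcal G(L,2w,B)$.

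We first derive the upper bounds from the following proposition, which is proved in Section~\ref{sec:assembly}.

\begin{proposition}\label{prop:upper}
There are $C_0,c_1>0$ such that the following holds for all sufficiently small $\epsilon$. Let $B\ge C_0B_\epsilon$ and $t=\epsilon/B$. Let $w$ and $k$ be positive integers, and suppose that
\[
 L\ge\ell,\qquad 1\le N\le w,\qquad k\le c_1\ell,\qquad wNLk\ge D .
\]
Assume one of the conditions
\[
 \text{\rm(a)}\quad 2^ktN^\kappa\le c_1,\qquad\qquad
 \text{\rm(b)}\quad (2^k\ell)^{q+3}\bigl(1+t^2N^{2\kappa}\bigr)\le L .
\]
Then $\mathcal E(C_0L,C_0w,B)\le\epsilon$.
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Dividing $w$ and $L$ by $C_0$ changes only the constants in the hypotheses. So it suffices to check the conditions of Proposition~\ref{prop:upper}. Note that $t\le D^{-\ba/q}$. If $L\ge D$, take $N=k=1$ and use (a).

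Let $L<D$. With a small constant $c_2>0$, take $k=\lfloor c_2\ell\rfloor$ in cases (i) and (iii), and $k=\lfloor c_2\log L\rfloor$ in case (ii). For $C$ large, the hypothesis gives $w^2Lk\ge D$. In cases (i) and (iii) this uses that either $wL\ge D$ or $\log(wL)\lesssim\ell$. Put
\[
 N=\max\{1,\sqrt{D/(Lk)}\}.
\]
Then $N\le w$, $wNLk\ge D$ and $N^2L\le D$.

In case (i), $tN^\kappa\le D^{-(\ba-\alpha_*)/q}$. In case (ii), $tN^\kappa\le L^{-\kappa/2}$. In both cases (a) holds if $c_2$ and $\epsilon$ are small.

In case (iii) we have $N\le w\lesssim L^{1/\lambda}$, and therefore
\[
 tN^\kappa\le N^{2(\alpha_*-\ba)/q}L^{-\ba/q}\lesssim L^{\rho},
 \qquad \rho=\frac1q\Bigl(\frac{2(\alpha_*-\ba)}{\lambda}-\ba\Bigr).
\]
The inequality $\lambda>\lambda_+$ is equivalent to $\rho<1/2$. Moreover, $L^{1+2/\lambda}\gtrsim D/k$, so $L$ is at least a fixed power of $1/\epsilon$. Hence (b) holds if $c_2$ and $\epsilon$ are small.
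\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tradeoff}]
Rescale $w$ and $L$ as above. Take $k=1$ and put $L_0=2(2\ell)^{q+3}$. If $L\ge L_0$, then $N=\min\{w,(\sqrt{L/L_0}/t)^\gamma\}$ satisfies (b). Otherwise $N=\min\{w,(c_1/(2t))^\gamma\}$ satisfies (a). In both cases $N\ge1$ and $wNL\gtrsim L_0^{-\gamma/2}\Psi_{1/2}$, which is at least $D$ for $C$ large.
\end{proof}

\subsection{Elementary circuits}\label{sec:elementary}
Absolute values, clipping, the distance $\|y-c\|_\infty$ to a fixed point, and medians of a bounded number of wires need $O(1)$ layers and wires. The same is true of
\[
 u\odot v=\max\{\min\{u,v\},\min\{-u,-v\}\}.
\]
If $|u|\le\nu$ and $v=\pm\nu$, then $u\odot v=\pm u$. If $\Phi$ is a circuit and $\delta>0$, then $\delta\Phi(\cdot/\delta)$ is the circuit obtained by multiplying all constant terms by $\delta$.

\paragraph{\it Selection.}
Suppose that $|v_{b^*}|\le\nu\le\varphi_{b^*}$ and that $\varphi_b\le-\nu$ for all $b\ne b^*$. Then, whatever the other values $v_b$ are,
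\begin{equation}\label{eq:select}
 \max_b\min\{v_b,\varphi_b\}=v_{b^*}.
\end{equation}
Consider a maximum of $R$ terms, each computable from retained wires with $O(1)$ layers and wires. It can be evaluated by $p$ running maxima followed by a binary tree. This takes $O(p)$ further wires and $O(R/p+\log(2R))$ layers.

\paragraph{\it Cells and shifts.}
A \emph{scale} is a power of two not exceeding $2$. The \emph{$\delta$-cells} are the half-open dyadic cubes of side $\delta$ in $[0,2)^q$. Put $K=6q+1$. For a scale $\delta\le1$, call $y$ \emph{$\delta$-regular} if
\[
 \dist(y_j,\delta\Z)\ge\frac{\delta}{2K}\qquad\text{for all }j.
\]
For $x\in[0,1]^q$ and $\sigma\in\{0,\dots,K-1\}$, let $x^\sigma=x+(\sigma/K,\dots,\sigma/K)$. Since $K$ is odd, the numbers $\sigma/K$ run through the multiples of $\delta/K$ modulo $\delta$. Each coordinate therefore violates regularity for at most one $\sigma$. Thus
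\begin{equation}\label{eq:shifts}
 \text{at each scale, at most $q$ of the $K$ points $x^\sigma$ are not regular.}
\end{equation}

\paragraph{\it Folding and masks.}
For a scale $\Delta$, put $F_\Delta(y)=(\dist(y_j,2\Delta\Z))_{j\le q}$. On $[0,2)^q$ we have $F_2(y)=y$ and, coordinatewise, $F_\Delta=\min\{F_{2\Delta},2\Delta-F_{2\Delta}\}$. So $F_\Delta$ has depth $O(\log(4/\Delta))$. It maps each closed $\Delta$-cell onto $[0,\Delta]^q$ by a translation and reflections. It preserves the finer dyadic grids and regularity at all scales up to $\Delta$.

Let $b\subset[0,\Delta]^q$ be a $\Delta'$-cell with center $c_b$. Its \emph{mask} is
\[
 \varphi_b(y)=\Delta'/2-\|F_\Delta(y)-c_b\|_\infty .
\]
If $y$ is $\delta$-regular for some $\delta\le\Delta'$, then $\varphi_b(y)\ge\delta/(2K)$ for the cell $b$ containing $F_\Delta(y)$. For every other cell, $\varphi_b(y)\le-\delta/(2K)$.

\paragraph{\it Walsh signals.}
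Let $\delta\le\Delta$ be scales and write $2^d=(\Delta/\delta)^q$. Consider the signs of
\[
 F_{2r}(y)_j-r,\qquad r=\Delta/2,\Delta/4,\dots,\delta,\quad j\le q.
\]
Each sign tells which half was folded at that step. Together they identify the $\delta$-cell containing $F_\Delta(y)$, and they label these cells bijectively by $\omega\in\{\pm1\}^d$.

At a $\delta$-regular point, $|F_{2r}(y)_j-r|=\dist(y_j,r+2r\Z)\ge\delta/(2K)$. Clipping therefore gives the coordinates of $\omega$, multiplied by $\delta/(2K)$. Repeated use of $\odot$ gives $\frac{\delta}{2K}\chi_I(\omega)$ for any character $\chi_I(\omega)=\prod_{i\in I}\omega_i$, in depth $O(\log(4/\delta))$. One character needs $O(1)$ wires, and all of them together need $O(2^d)$ wires.

Every $v\colon\{\pm1\}^d\to\R$ has an expansion $v=\sum_I\widehat v_I\chi_I$. The Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{eq:parseval}
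 \sum_I|\widehat v_I|\le2^{d/2}\max|v| .
\end{equation}

\begin{lemma}\label{lem:poly}
For every polynomial $\pi$ there is $C_\pi$ with the following property. For each $0<s<1/2$, some circuit $\Phi$ of width $O(1)$ and depth $O(\log(1/s))$ satisfies $|C_\pi\Phi-\pi|\le s$ on $[0,1]^q$. The constant $C_\pi$ may be replaced by any larger one.
\end{lemma}
\begin{proof}
We follow \citet[Lemmas~A.2--A.4]{GKL2026}. On $[0,1]$,
\[
 u^2=u-\sum_{j\ge1}2^{-j}\dist(u,2^{1-j}\Z)
\]
\citep[Proposition~2]{Yarotsky2017}. The distances are successive foldings of $u$, the terms are at most $4^{-j}$, and the coefficients have absolute sum two. So a running weighted average computes half of any partial sum in bounded width.

Constants and coordinates have the asserted property, and weighted averages show that linear combinations inherit it. Suppose that $\pi$ has it, with $C_\pi\ge\sup|\pi|$. Applying the squaring circuit to $\min\{|\Phi|,1\}$ shows that $\pi^2$ has it. Products follow by polarization.
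\end{proof}

\subsection{Storing signs}
Let $\delta\le1/2$ be a scale, let $0<\tau\le\delta/(2K)$, and assign a sign $c(Q)$ to each $\delta$-cell $Q$. A \emph{table} for these signs is a circuit that outputs $\tau c(Q)$ at every $y\in Q$ that is regular at $\delta$ and at two further scales. The further scales must not depend on the signs.

\begin{lemma}\label{lem:table}
Put $\ell_\delta=\log(1/\delta)$ and let $w\ge1$ be an integer. There is a table of width $O(w)$ and depth $O(\ell_\delta+\delta^{-q}/w)$. Moreover, there is $c_0>0$ with the following property. Let $1\le N\le\min\{w,\delta^{-q/2}\}$, let $k$ be an integer with $1\le k\le c_0\ell_\delta$, and put $\zeta=\tau N^\kappa$.
\begin{enumerate}
\item[(a)] If $2^k\zeta\le c_0$, there is a table of width $O(w)$ and depth
\[
 O\Bigl(\frac{\delta^{-q}}{wNk}+\ell_\delta\Bigr).
\]
\item[(b)] For every $\zeta$, there is a table of width $O(w)$ and depth
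\[
 O\Bigl(\frac{\delta^{-q}}{wNk}+(2^k\ell_\delta)^{q+2}(1+\zeta^2)\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is \eqref{eq:select}, applied to the constants $\tau c(Q)$ and the masks of all $\delta$-cells. For the other two, note that a small $c_0$ forces $\delta$ to be small and gives $2^k\le\delta^{-c_0}$.

Let $N'$ be the least power of $2^q$ exceeding $N$, and put
\[
 \Delta_1=2N'^{-1/q},\qquad \mu=\frac{\Delta_1}{2K},\qquad V=2^{k+1}\tau .
\]
Label the $N'$ cells of side $\Delta_1$ by $\omega$. We compute all signals $\mu\chi_I(\omega)$ once and retain them, using $O(w)$ wires. We also retain the input and the finitely many foldings used below. Observe that
\begin{equation}\label{eq:snr}
 V\sqrt{N'}/\mu\lesssim2^k\zeta .
\end{equation}
A scale $\Delta\ge2^{k+1}\delta$ will be chosen in Steps 2 and 3. Throughout, $y$ is regular at $\delta$, $\Delta$ and $\Delta_1$, and $\nu=\Delta/(2K)$.

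\medskip\noindent\textit{Step 1: Packing signs into words.}
Given signs $c_1,\dots,c_{k+1}$, define $u_0=0$ and $u_j=c_j(2^{j-1}\tau+u_{j-1})$. By induction, for $j\ge1$,
\[
 \tau\le|u_j|\le(2^j-1)\tau,\qquad
 \clip_\tau(u_j)=\tau c_j,\qquad
 u_{j-1}=|u_j|-2^{j-1}\tau .
\]
Thus a circuit of bounded width and depth $O(k)$ produces $\tau c_k,\dots,\tau c_1$ successively from the \emph{word} $u_{k+1}\in[-V,V]$. The sign $c_{k+1}$ of the word is left free.

Split the $\delta$-cells of $[0,\Delta]^q$ into $M\le2(\Delta/\delta)^q/k$ \emph{packets} of at most $k$ cells. Fix a packet. For each $\Delta$-cell $Q$, take the $\delta$-cells in $Q$ that $F_\Delta$ maps into the packet. Encode their signs, padded if necessary, as $c_1,\dots,c_k$ in a word $v(Q)$.

Suppose that a circuit has computed $v(Q)$ for the $\Delta$-cell $Q$ containing $y$. Unpack this word, and take the maximum of $\min\{\tau c_b,\varphi_b(y)\}$ over the cells $b$ of the packet. This needs $O(k)$ layers. By \eqref{eq:select}, the maximum of the results over all packets is the required output. It remains to compute the word of each packet.

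\medskip\noindent\textit{Step 2: Proof of (a).}
Take $\Delta=2^{k+1}\delta$, so that $V\le\nu$. For small $c_0$,
\[
 R:=(\Delta_1/\Delta)^q\ge2^{-(k+1)q}\delta^{-q/2}\ge k .
\]
A $\Delta$-cell is determined by $\omega$ and by its image $b$ under $F_{\Delta_1}$, which takes $R$ values. Fix a packet and $b$. By \eqref{eq:parseval} and \eqref{eq:snr}, the Walsh coefficients of $\omega\mapsto v(\omega,b)$ have absolute sum at most $\mu$ when $c_0$ is small. So $v(\omega,b)$ is one admissible linear function of the retained signals. The selection \eqref{eq:select} over $b$ then yields the word.

If $M\le w$, treat all packets in parallel, with $\lfloor w/M\rfloor$ running maxima each. This takes $O(MR/w+\ell_\delta)$ layers. If $M>w$, treat the packets in $\lceil M/w\rceil$ batches, with one running maximum per packet. Each batch takes $O(R+k)=O(R)$ layers. The results are accumulated on $w$ wires, which are compared at the end in $O(\log M)=O(\ell_\delta)$ layers. In both cases
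\[
 MR\le\frac{2(2/\delta)^q}{kN'}
\]
gives the stated depth.

\medskip\noindent\textit{Step 3: Spreading the words over rounds.}
We turn to (b). Let $C_3\ge1$ be a constant depending only on $q$, fixed below. Let $\Delta$ be the least power of two with $\Delta\ge C_32^{k+1}\sqrt{\ell_\delta}\,\delta$. Let $G\ge1$ be the least power of $2^q$ with $C_3V\sqrt{N'\ell_\delta/G}\le\mu/2$. Then $C_3V\sqrt{\ell_\delta}\le\nu$, and \eqref{eq:snr} gives
\[
 G\lesssim1+4^k\ell_\delta\zeta^2 .
\]
Put $\Delta_2=G^{1/q}\Delta$. Since $\zeta\le\delta N^\kappa$ and $N\le\delta^{-q/2}$,
\[
 (\Delta_2/\Delta_1)^q\lesssim(2^k\ell_\delta)^{q+2}\delta^q\bigl(N+\delta^2N^{2+2/q}\bigr)
 \le(2^k\ell_\delta)^{q+2}(\delta^{q/2}+\delta).
\]
For small $c_0$ we therefore have $\Delta\le\Delta_2\le\Delta_1/2$. In particular, $\nu\le\mu/2$.

The $\Delta$-cell containing $y$ now has an address $(\omega,b,\omega')$. Here $b$ is the $\Delta_2$-cell containing $F_{\Delta_1}(y)$, which takes $R=(\Delta_1/\Delta_2)^q$ values. The label $\omega'$ is that of the $\Delta$-cell containing $F_{\Delta_2}(y)$, which takes $G$ values. Let $\psi_1,\dots,\psi_G$ be the characters in $\omega'$. For a fixed packet, write
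\[
 v(\omega,b,\omega')=\sum_{g=1}^G\psi_g(\omega')v_g(\omega,b),\qquad
 v_g(\omega,b)=\frac1G\sum_{\omega''}\psi_g(\omega'')v(\omega,b,\omega''),
\]
and let $S_g=\sum_{g'\le g}\psi_{g'}v_{g'}$.

Choose the free signs of the words independently and uniformly at random. Each value of $v_g$ is then a Rademacher sum whose coefficients have $\ell_2$-norm at most $V/\sqrt G$. By orthogonality of the characters, each value of $S_g$ is a Rademacher sum whose coefficients have $\ell_2$-norm at most $V\sqrt{g/G}\le V$. There are at most $2(2/\delta)^{2q}$ sums in all. Hoeffding's inequality and a union bound provide a constant $C_3$ and a choice of signs for which
\[
 |v_g|\le C_3V\sqrt{\ell_\delta/G},\qquad |S_g|\le C_3V\sqrt{\ell_\delta}\le\nu
 \qquad\text{everywhere}.
\]
Write $v_g(\omega,b)=\sum_Ia_{g,b,I}\chi_I(\omega)$. By \eqref{eq:parseval} and the choice of $G$,
\begin{equation}\label{eq:rowmass}
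 \sum_I|a_{g,b,I}|\le\mu/2 .
\end{equation}

\medskip\noindent\textit{Step 4: Adding one round.}
Suppose that a wire holds $S_{g-1}$ at the address of $y$, starting from $S_0=0$. Compute the Walsh signal $\nu\psi_g(\omega')$ and put $z=S_{g-1}\odot\nu\psi_g=\psi_gS_{g-1}$. Since $|z|\le\mu/2$, the wires
\[
 z_I^\pm=\med\bigl\{z-\mu/2,\ \pm\mu\chi_I(\omega),\ z+\mu/2\bigr\}
\]
equal $z\pm\frac\mu2\chi_I(\omega)$. There are $2N'$ of them. For every $b$,
\[
 z+v_g(\omega,b)=\sum_I\frac{2|a_{g,b,I}|}{\mu}\,z_I^{\operatorname{sign}a_{g,b,I}}
 +\Bigl(1-\sum_I\frac{2|a_{g,b,I}|}{\mu}\Bigr)z ,
\]
and by \eqref{eq:rowmass} this is a convex combination of wires. For the correct $b$ it equals $\psi_gS_g$, whose absolute value is at most $\nu$. Since $y$ is $\Delta$-regular, \eqref{eq:select} with the masks of the $\Delta_2$-cells selects this value. One more application of $\odot$ gives $S_g$.

A round uses $O(w)$ wires and $O(R/w+\ell_\delta)$ layers. After $G$ rounds we have the word $S_G$. Treating the packets one after another gives total depth $O(MGR/w+MG\ell_\delta)$, including the unpacking. Finally,
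\[
 MGR\le\frac{2(2/\delta)^q}{kN'},\qquad
 MG\ell_\delta\lesssim(2^k\ell_\delta)^{q+2}(1+\zeta^2),
\]
which proves (b).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}\label{sec:assembly}
Fix $f\in\mathcal H$. Let $\theta$ be the largest power of two smaller than $1/(2K)$, and put $\delta_i=\theta^i$. Let $h_i$ be the largest power of two not exceeding $\delta_i^\alpha$.

\medskip\noindent\textit{Step 1: A finite set of corrections.}
Let $\mathcal Q_{i,\sigma}$ be the partition of $[0,1]^q$ according to the $\delta_i$-cell that contains $x^\sigma$. On each $Q\in\mathcal Q_{i,\sigma}$, the local coordinate
\[
 u=F_{\delta_i}(x^\sigma)/\delta_i\in[0,1]^q
\]
coincides with the affine map determined by that cell. Choose a point $x_Q\in Q$. For $i\ge1$, write the Taylor polynomial of $f$ of degree $m$ at $x_Q$ in the coordinate $u$, and round its coefficients to multiples of $h_i$. Call the result $P_Q$. For $i=0$, put $P_Q=0$. Taylor's theorem gives a constant $C_1\ge1$ with
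\begin{equation}\label{eq:taylor}
 |f-P_Q|\le C_1\delta_i^\alpha\qquad\text{on }Q .
\end{equation}

For $i\ge1$ and a second shift $\sigma'$, the \emph{$\sigma'$-parent} of $Q$ is the set $Q'\in\mathcal Q_{i-1,\sigma'}$ that contains $x_Q$. We claim that
\begin{equation}\label{eq:dictionary}
 P_Q-P_{Q'}=h_i\,\pi(u)\qquad\text{with }\pi\in\Pi,
\end{equation}
where $\Pi$ is a finite set of polynomials of degree at most $m$ depending only on $q$ and $\alpha$.

Indeed, each local coordinate $u_j'$ of $Q'$ equals $\pm\theta u_j$ plus a bounded multiple of $\theta/K$. Also, $h_{i-1}/h_i$ is a bounded integer. So the coefficients of $\pi$ lie in $(\theta/K)^m\Z$. For $i\ge2$, the derivatives of order $\beta$ of the two unrounded Taylor polynomials differ at $x_Q$ by $O(\delta_i^{\alpha-|\beta|})$. Rounding changes their coefficients in $u$ by $O(h_i)$. Hence the coefficients of $\pi$ are bounded. For $i=1$ they are bounded because $h_1$ is a constant. This proves the claim.

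Since $\delta_i<\delta_{i-1}/(2K)$, we also have the following fact:
\begin{equation}\label{eq:parent}
 \text{if $x\in Q$ and $x^{\sigma'}$ is $\delta_{i-1}$-regular, then $x$ lies in the $\sigma'$-parent of $Q$.}
\end{equation}

\medskip\noindent\textit{Step 2: Summing the corrections.}
Let $J$ be the least integer with $C_1\delta_J^\alpha\le\epsilon/2$. Then $J\asymp\ell$ and $\delta_J^\alpha\asymp\epsilon$. Lemma~\ref{lem:poly} gives a constant $C_\Pi$ and circuits $\Phi_\pi$ of bounded width and depth $O(\ell)$ with $|C_\Pi\Phi_\pi-\pi|\le\epsilon/(2J)$ for $\pi\in\Pi$. Put
\[
 A_J=B/2,\qquad
 A_{i-1}=\begin{cases}A_i+C_\Pi h_i/\delta_i,&\alpha>1,\\ A_i,&\alpha\le1.\end{cases}
\]
For $\alpha>1$ the increments are summable. So $B/2\le A_i\le B$ for all $i$ when $C_0$ is large.

We construct wires $r_{i,\sigma}$, for $i=J,\dots,0$, with the following property. If $x\in Q\in\mathcal Q_{i,\sigma}$ and $x^\sigma$ is $\delta_i$-regular, then
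\begin{equation}\label{eq:invariant}
 \bigl|A_ir_{i,\sigma}(x)-(f-P_Q)(x)\bigr|\le e_i:=\frac\epsilon2+(J-i)\frac{\epsilon}{2J}.
\end{equation}
By \eqref{eq:taylor}, we may take $r_{J,\sigma}=0$. Given the wires of level $i\ge1$, define for $\pi\in\Pi$
\[
 y_{\sigma,\pi}=
 \begin{cases}
 \dfrac{A_i}{A_{i-1}}\,r_{i,\sigma}+\dfrac{C_\Pi h_i/\delta_i}{A_{i-1}}\cdot
 \delta_i\Phi_\pi\bigl(F_{\delta_i}(x^\sigma)/\delta_i\bigr),&\alpha>1,\\[10pt]
 r_{i,\sigma}+h_i\pi/A_i,&\alpha\le1.
 \end{cases}
\]
The first expression is a convex combination of two circuits. In the second, $\pi$ is a constant, so only a bias is added.

Put $\tau_i=C_2\delta_i^\alpha/B$ with a large constant $C_2$. Since $\delta_i^{\alpha-1}\lesssim B_\epsilon$ for $i\le J$, we have $\tau_i\le\delta_i/(2K)$ when $C_0$ is large. Let $T_{\sigma,\sigma',\pi}$ be a table at scale $\delta_i$ with amplitude $\tau_i$. Its sign on the cell of $Q\in\mathcal Q_{i,\sigma}$ is positive exactly when \eqref{eq:dictionary} holds with this $\pi$ for the $\sigma'$-parent of $Q$. Cells that contain no point $x^\sigma$ get arbitrary signs. All tables of level $i$ use the same three scales. Define
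\begin{equation}\label{eq:recursion}
 r_{i-1,\sigma'}=\med_{\sigma}\ \max_{\pi\in\Pi}\ \min\bigl\{y_{\sigma,\pi},\,T_{\sigma,\sigma',\pi}(x^\sigma)\bigr\}.
\end{equation}

To verify \eqref{eq:invariant}, let $x\in Q'\in\mathcal Q_{i-1,\sigma'}$, with $x^{\sigma'}$ being $\delta_{i-1}$-regular. By \eqref{eq:shifts}, at least $3q+1$ of the $6q+1$ points $x^\sigma$ are regular at all three scales of the tables. Fix such a $\sigma$, and let $Q\in\mathcal Q_{i,\sigma}$ contain $x$. By \eqref{eq:parent}, $Q'$ is the $\sigma'$-parent of $Q$. For the polynomial $\pi$ in \eqref{eq:dictionary}, the induction hypothesis gives
\[
 \bigl|A_{i-1}y_{\sigma,\pi}-(f-P_{Q'})(x)\bigr|\le e_{i-1}.
\]
Together with \eqref{eq:taylor} and $\epsilon\lesssim\delta_i^\alpha$, this implies
\[
 |y_{\sigma,\pi}|\le2(C_1\delta_{i-1}^\alpha+\epsilon)/B\le\tau_i .
\]
By \eqref{eq:select}, the maximum in \eqref{eq:recursion} equals $y_{\sigma,\pi}$. This holds for a majority of the shifts, so the median satisfies \eqref{eq:invariant} at level $i-1$.

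At level zero we have $P_Q=0$ and $e_0=\epsilon$, and a majority of the points $x^\sigma$ are $1$-regular. Hence $g=A_0\med_\sigma r_{0,\sigma}$ satisfies $\|f-g\|_\infty\le\epsilon$, with output weight $A_0\le B$.

\medskip\noindent\textit{Step 3: The size of the tables.}
We may assume $N\le\sqrt D$, since replacing a larger $N$ by $\sqrt D$ preserves the hypotheses. Put $D_i=\delta_i^{-q}$ and $\varrho_i=D_i/D_J$, so that $D\le D_J\lesssim D$. Define
\[
 w_i=\lceil w\varrho_i^{1/4}\rceil,\qquad N_i=\max\{1,N\varrho_i^{1/2}\}.
\]
Then $N_i\le\min\{w_i,D_i^{1/2}\}$. The tables of level $i$ will have width $O(w_i)$.

For $i\le J/4$, use the first assertion of Lemma~\ref{lem:table}. From $D\le w^2Lk$ and $k\lesssim L$ we get $wL\gtrsim\sqrt D$. Since $\varrho_i\le D_J^{-3/4}$,
\[
 \frac{D_i}{w_i}\le\frac{D_J\varrho_i^{3/4}}{w}\lesssim L\,D_J^{1/2}\varrho_i^{3/4}\le L\varrho_i^{1/12}.
\]

For $i>J/4$ we have $\ell_{\delta_i}\asymp\ell$, so $k\le c_0\ell_{\delta_i}$ when $c_1$ is small. Furthermore,
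\[
 \frac{D_i}{w_iN_ik}\le\frac{D_J\varrho_i^{1/4}}{wNk}\lesssim L\varrho_i^{1/4}.
\]
We bound $\zeta_i=\tau_iN_i^\kappa$ in three cases.
\begin{itemize}
\item If $N_i=1$, then $\zeta_i\le\delta_i$.
\item If $\alpha>\alpha_*$, then $\zeta_i\lesssim\delta_i^\alpha D_i^{\kappa/2}=\delta_i^{\alpha-\alpha_*}$.
\item If $N_i>1$ and $\alpha\le\alpha_*$, then $\zeta_i\asymp tN^\kappa\varrho_i^{(\alpha_*-\alpha)/q}\le tN^\kappa$.
\end{itemize}
Thus $\zeta_i\lesssim tN^\kappa+\epsilon^{c'}$ for some $c'>0$ depending only on $q$ and $\alpha$.

Under (a), this gives $2^k\zeta_i\le c_0$ for small $c_1$ and $\epsilon$. By Lemma~\ref{lem:table}(a), every table of level $i$ then has depth $O(L\varrho_i^{1/12}+\ell)$. Under (b), Lemma~\ref{lem:table}(b) gives depth $O(L\varrho_i^{1/12}+L/\ell)$. Both bounds also cover the levels $i\le J/4$, since (b) implies $L\ge\ell^2$.

\medskip\noindent\textit{Step 4: Arranging the levels.}
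Each level uses a bounded number of tables and polynomial circuits, and the sum $\sum_i\varrho_i^{1/12}$ is bounded.

If $L\ge\ell^2$, process the levels one after another, retaining $x$ and the $K$ current wires $r_{i,\sigma}$. The width is $O(w)$ and the depth is $O(L+J\ell+JL/\ell)=O(L)$.

If $L<\ell^2$, we are in case (a), and $w\gtrsim\sqrt D/L$ gives $w\ge J$ for small $\epsilon$. Compute the tables and polynomial circuits of all levels in parallel. This takes $O(\sum_iw_i)=O(w)$ wires and $O(L)$ layers. Then run \eqref{eq:recursion}, which adds $O(J)=O(L)$ layers. Enlarging $C_0$ completes the proof. \qed

\section{Covering numbers}\label{app:lower}

\subsection{Proof of the covering number bound}
The normal form below and the layer-by-layer covering are taken from the proof of \citet[Proposition~B.1]{GKL2026}. The sampling step is Maurey's argument \citep{Pisier1981}.

\begin{lemma}\label{lem:normal}
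After padding to depth $L$ and swapping rows within pairs, every $g\in\mathcal G(L,w,B)$ can be written as $g=g(0)+W_Lz_L$, where $z_0(x)=x$ and each pair of coordinates of $z_{l+1}$ has the form
\begin{equation}\label{eq:normal}
 \bigl(\max\{v_1,v_2-d\},\ \min\{v_1+d,v_2\}\bigr),\qquad d\in[0,2].
\end{equation}
Here $(v_1,v_2)$ is the corresponding pair of $W_lz_l$. If $|g(0)|\le2$, then $g$ can be realized with all parameters bounded by $4B$.
\end{lemma}
\begin{proof}
Let $z_l$ be the output of the $l$th hidden layer minus its value at $x=0$. It is $1$-Lipschitz and vanishes at zero, so $|v_1|,|v_2|\le1$. The preactivations of a pair are $v_1+c_1$ and $v_2+c_2$ for constants $c_1,c_2$, and we may assume $c_1\ge c_2$. This gives \eqref{eq:normal} with $d=c_1-c_2$. Replacing $d$ by $\min\{d,2\}$ does not change the pair.

The pair equals $\GS(v_1,v_2-d)+(0,d)$. Absorbing $(0,d)$ into the next affine map leaves hidden biases of size at most $4$ and an output bias of size at most $|g(0)|+2B$.
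\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
We may take $w$ and $L$ to be integers. Put $s=u/(C_4LB)$ with a large constant $C_4$.

\medskip\noindent\textit{Step 1: One row.}
Let $z\colon[0,1]^q\to\R^{w'}$ be $1$-Lipschitz, with $z(0)=0$ and $w'\le w+q$. Put $\mathcal V=\{a\cdot z:\|a\|_1\le1\}$. Fix an integer $p\ge1$ and let $r=(\Lambda/p)^{1/q}$. Choose an $s$-net $X$ and an $r$-net $X'$ of the cube with
\[
 \log\#X\lesssim\Lambda,\qquad \#X'\lesssim1+p/\Lambda .
\]
For $x\in X$, choose $x'\in X'$ within distance $r$. Then $\|z(x)-z(x')\|_\infty\le r$.

Given $a$, let $a^*$ be the average of $p$ independent random vectors. Each equals $\operatorname{sign}(a_i)e_i$ with probability $|a_i|$, and zero with the remaining probability. By Hoeffding's inequality and a union bound, some realization satisfies
\[
 \max_{x\in X}\bigl|(a-a^*)\cdot(z(x)-z(x'))\bigr|\lesssim r\sqrt{\Lambda/p}=(\Lambda/p)^\kappa .
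\]
Record $a^*$ and the values of $a\cdot z$ on $X'$, rounded to multiples of $s$. Two functions with the same record differ by $O(s+(\Lambda/p)^\kappa)$ on $X$. Since they are $1$-Lipschitz, the same holds on the whole cube. The logarithm of the number of records is at most
\[
 \log\binom{2w'+p}{p}+O(\Lambda+p).
\]

For $p=\lceil\Lambda s^{-\gamma}\rceil$, the classes have diameter $O(s)$, and this logarithm is $O(\Lambda^2s^{-\gamma})$. For $p=w$, the logarithm is $O(w+\Lambda)$, and the classes have diameter $O(s+(\Lambda/w)^\kappa)$. They lie in a normed space of dimension at most $w'$. By the usual volume bound, each can be covered by $\exp\{O(w\log(2+(\Lambda/w)^\kappa/s))\}$ balls of radius $s$.

Consequently $\mathcal V$ has a cover of radius $O(s)$, with centers in $\mathcal V$, whose logarithmic size is
\begin{equation}\label{eq:rowcover}
 \lesssim\Lambda+\min\Bigl\{w\log\Bigl(2+\frac{\Lambda^\kappa}{sw^\kappa}\Bigr),\ \Lambda^2s^{-\gamma}\Bigr\}.
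\end{equation}

\medskip\noindent\textit{Step 2: All layers.}
Write $g$ in the form of Lemma~\ref{lem:normal}, and put $\widetilde z_0=z_0$. Given $\widetilde z_l$, fix a cover as in Step 1 for $z=\widetilde z_l$. Replace each row of $W_l$ by the coefficient vector of a nearest center, and round each $d$ down to a multiple of $s$. Define $\widetilde z_{l+1}$ by \eqref{eq:normal}. It is again $1$-Lipschitz and vanishes at zero, and
\[
 \|z_{l+1}-\widetilde z_{l+1}\|_\infty\le\|z_l-\widetilde z_l\|_\infty+O(s).
\]
Treat the row $W_L/B$ in the same way, and round $g(0)$ towards zero to a multiple of $s$. The resulting network lies in $\mathcal G_0(L,w,B)$ and is within $O(LBs)\le u$ of $g$. There are at most $wL+1$ rows, each with the cost \eqref{eq:rowcover}. There are at most $wL+1$ rounded scalars, each with cost $O(\Lambda)$. Summing these costs gives \eqref{eq:entropy}.
\end{proof}

\subsection{Proofs of the lower bounds}
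Assume $\mathcal E(L,w,B)\le\epsilon$. We use \eqref{eq:transfer} and Lemma~\ref{lem:entropy} with $u=\epsilon$. Since $B$ is polynomially bounded, $\Lambda\lesssim\ell+\log(wL)$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tradeoff}]
If $wL\ge D$, then $\Psi_1\ge D$. Otherwise $\Lambda\lesssim\ell$, and \eqref{eq:entropy} gives $D\lesssim\ell^2\Psi_1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
We always have $D\lesssim w^2L\Lambda$. For small $\epsilon$ this excludes $wL\le D^{1/4}$. Hence $\Lambda\lesssim\log(wL)$, which proves the second implication in \eqref{eq:main} for every $\alpha$.

Next let $\ba=\alpha_*$, and suppose that $w^2L\log L\le cD$ with $c\le1/2$. Enlarging $w$ does not increase $\mathcal E$, so we may assume equality. Then $\Lambda\lesssim\ell\le L$, and
\[
 \frac{B}{\epsilon w^\kappa}=C_B\Bigl(\frac{D}{w^2}\Bigr)^{\kappa/2}
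 =C_B\Bigl(\frac{L\log L}{c}\Bigr)^{\kappa/2}.
\]
The logarithm in the first entry of the minimum in \eqref{eq:entropy} is therefore $O(\log(1/c)\log L)$. We also have $wL\Lambda\lesssim w^2L\log L$. This is clear if $w\ge\ell$. If $w<\ell$, then $L\log L\ge cD/\ell^2$, so $\log L\gtrsim\ell$ once $\epsilon$ is small. Thus $D\lesssim c\log(1/c)D$, with an implicit constant independent of $c$. This is false for small $c$, which proves (ii).

Finally, let $\ba<\alpha_*$ and $L\le w^\lambda$ with $\lambda<\lambda_-$. The function
\[
 \phi(\lambda)=\frac{1+(1+\gamma)\lambda}{2+\lambda}
\]
is strictly increasing, so $wL^{1+\gamma}\le(w^2L)^{\phi(\lambda)}$. Direct substitution gives $\phi(\lambda_-)=1-\gamma\ba/q$. By Theorem~\ref{thm:tradeoff},
\[
 \ell^{-2}D\lesssim\Psi_1\lesssim wL^{1+\gamma}D^{\gamma\ba/q}.
\]
Hence $(w^2L)^{\phi(\lambda)}\gtrsim\ell^{-2}D^{\phi(\lambda_-)}$. For small $\epsilon$, the claim in (iii) follows with any $0<\eta<\phi(\lambda_-)/\phi(\lambda)-1$.
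\end{proof}

\section{Proofs for regression}
\begin{proof}[Proof of Theorem~\ref{thm:regression}]
We use the standard exponential-moment argument for least squares. For $g\in\mathcal F_n$, put $\Delta_g=g-f_0$, $r(g)=\|\Delta_g\|_{L^2(P_X)}^2$ and
\[
 Z_g=\frac1n\sum_{i=1}^n\bigl(\Delta_g(X_i)^2-2\xi_i\Delta_g(X_i)\bigr).
\]
Then $|\Delta_g|\le2$, $\E Z_g=r(g)$, and $\widehat f_n$ minimizes $Z_g$. Hence $\E Z_{\widehat f_n}\le\inf_gr(g)\le\epsilon^2$.

Let $s=\min\{1/2,1/(4\sigma_0^2)\}$. Conditioning on $X_1$ and using $e^{-v}\le1-v/2$ on $[0,1]$, we obtain
\[
 \E e^{-s(\Delta_g(X_1)^2-2\xi_1\Delta_g(X_1))}\le\E e^{-s\Delta_g(X_1)^2/2}\le1-\frac{s\,r(g)}4 .
\]
Thus $\E\exp\{sn(r(g)/4-Z_g)\}\le1$. For a minimal $n^{-1}$-cover $\mathcal C\subset\mathcal F_n$, Jensen's inequality gives
\[
 \E\max_{g\in\mathcal C}\Bigl(\frac{r(g)}4-Z_g\Bigr)\le\frac{\log\#\mathcal C}{sn}.
\]
Replacing $\widehat f_n$ by a nearest element of $\mathcal C$ changes $r$ and $Z$ by $O(1/n)$ in expectation. Clipping does not increase covering numbers, so Lemma~\ref{lem:entropy} gives $\log\#\mathcal C\lesssim w^2L\log n\lesssim D$. Therefore
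\[
 \E\,r(\widehat f_n)\lesssim\epsilon^2+\frac Dn=2n^{-\frac{2\alpha}{2\alpha+q}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem[Anil et~al.(2019)]{AnilLucasGrosse2019}
C.~Anil, J.~Lucas and R.~Grosse. Sorting out Lipschitz function approximation. In \emph{ICML}, 2019.

\bibitem[Bartlett et~al.(1998)]{BartlettMaiorovMeir1998}
P.~L. Bartlett, V.~Maiorov and R.~Meir. Almost linear VC-dimension bounds for piecewise polynomial networks. \emph{Neural Computation}, 10, 1998.

\bibitem[Gonz\'alez-Sanz et~al.(2026)]{GKL2026}
A.~Gonz\'alez-Sanz, L.~Kunkel and S.~Langer. Approximation and estimation with Lipschitz-constrained GroupSort2 networks. arXiv:2611.39763, 2026.

\bibitem[Jiao et~al.(2023)]{JiaoWangYang2023}
Y.~Jiao, Y.~Wang and Y.~Yang. Approximation bounds for norm constrained neural networks with applications to regression and GANs. \emph{Applied and Computational Harmonic Analysis}, 65, 2023.

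\bibitem[Kolmogorov and Tikhomirov(1959)]{KolmogorovTikhomirov1959}
A.~N. Kolmogorov and V.~M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. \emph{Uspekhi Matematicheskikh Nauk}, 14, 1959.

\bibitem[Lu et~al.(2021)]{LuShenYangZhang2021}
J.~Lu, Z.~Shen, H.~Yang and S.~Zhang. Deep network approximation for smooth functions. \emph{SIAM Journal on Mathematical Analysis}, 53, 2021.

\bibitem[Nagler(2026)]{Nagler2026}
T.~Nagler. Optimal approximation of smooth functions by ReLU neural networks. arXiv:2610.22693, 2026.

\bibitem[Ou and B\"olcskei(2024)]{OuBolcskei2024}
W.~Ou and H.~B\"olcskei. Covering numbers for deep ReLU networks with applications to function approximation and nonparametric regression. arXiv:2410.06378, 2024.

\bibitem[Pisier(1981)]{Pisier1981}
G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique, 1981.

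\bibitem[Shi et~al.(2026)]{Shi2026}
J.~Shi, Z.~Chen, J.~Huang and H.~Wang. Optimal deep nonparametric regression with uniformly bounded Lipschitz constants. arXiv:2611.23979, 2026.

\bibitem[Siegel(2023)]{Siegel2023}
J.~W. Siegel. Optimal approximation rates for deep ReLU neural networks on Sobolev and Besov spaces. \emph{Journal of Machine Learning Research}, 24, 2023.

\bibitem[Stone(1982)]{Stone1982}
C.~J. Stone. Optimal global rates of convergence for nonparametric regression. \emph{Annals of Statistics}, 10, 1982.

\bibitem[Tanielian et~al.(2021)]{Tanielian2021}
U.~Tanielian, M.~Sangnier and G.~Biau. Approximating Lipschitz continuous functions with GroupSort neural networks. In \emph{AISTATS}, 2021.

\bibitem[Yarotsky(2017a)]{Yarotsky2017}
D.~Yarotsky. Error bounds for approximations with deep ReLU networks. \emph{Neural Networks}, 94, 2017.

\bibitem[Yarotsky(2017b)]{Yarotsky2017b}
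D.~Yarotsky. Quantified advantage of discontinuous weight selection in approximations with deep neural networks. arXiv:1705.01365, 2017.

\bibitem[Yarotsky(2018)]{Yarotsky2018}
D.~Yarotsky. Optimal approximation of continuous functions by very deep ReLU networks. In \emph{COLT}, 2018.
\end{thebibliography}

\end{document}
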